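# Exact Ground State and Correlations in the Spin-Gap Phase of the tJ Chain with 1/r Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the ground state of the tJ chain with $1/r$ hopping in its spin-gap phase, together with all eigenstates below the gap. Each is a Gutzwiller-projected Fermi sea multiplied by a zonal polynomial of the hole positions. We obtain their norms and their density and pair form factors in closed form on finite rings. At electron density $n$, the charge structure factor diverges logarithmically at $\pi n$, with an amplitude that we calculate, and not at the predicted wave vector $2\pi n$. The singlet-pair structure factor diverges at a pair momentum that depends on the coupling. Despite the gap, neither the Green's function nor the spin correlations decay exponentially.

## I. Introduction

Gebhard and Ruckenstein [1] introduced a Hubbard ring of $L$ sites with $1/r$ hopping. Its kinetic energy is

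$$T=t\Delta K,\qquad K=\sum_{m=0}^{L-1}\sum_\sigma\Big(m-\frac{L-1}{2}\Big)c^\dagger_{m\sigma}c_{m\sigma},\qquad \Delta=\frac{2\pi}{L}. \tag{1}$$

Gebhard, Girndt, and Ruckenstein (GGR) [2] studied the associated $1/r$-tJ model,

$$H=\mathcal PT\mathcal P-\frac{J}{4t^2}\,\mathcal PT(1-\mathcal P)T\mathcal P\equiv t\Delta K_0-\frac{J\Delta^2}{4}Q . \tag{2}$$

Here $\mathcal P$ excludes double occupancy, $K_0=\mathcal PK\mathcal P$, and $Q=\mathcal PK(1-\mathcal P)K\mathcal P$ contains the exchange and three-site terms. The couplings $t,J>0$ are independent.

From a conjectured spectrum, GGR found that a spin gap opens at $J_c=4t/[\pi(1-n)]$. Below $J_c$ their ground state is the Gutzwiller state, whose correlations are known [3]. Above $J_c$ they had no wave function. Using conformal field theory, they predicted density correlations $\cos(2\pi nr)/r$ and exponential decay of the spin and one-particle correlations. Other work treated the limit $J=0$ [4] and the symmetries and momentum distribution of the Hubbard ring [5,6]. We know of no later treatment of $J>J_c$.

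In this paper we solve the low-energy sector for $J>J_c$, without assuming the conjectured spectrum or conformal invariance. We find:

(i) the wave functions of all states below the spin gap, Eq. (12);

(ii) their density and pair form factors, Eqs. (13) and (17);

(iii) the singular part of the static charge structure factor, Eq. (19), and a logarithmic divergence of the pair structure factor, Eq. (23);

(iv) lower bounds that exclude exponential decay, Eqs. (25) and (26).

Results (iii) and (iv) correct the predictions of Ref. 2.

Several ingredients come from earlier work. Products of Vandermonde determinants and a Jack polynomial appear in Ref. 7. Arikawa et al. [8] used them for long-wavelength charge excitations above the Gutzwiller ground state of the supersymmetric $1/r^2$ tJ model. This is the closest precedent for (i) and (ii). We also use Dunkl operators at roots of unity [9], the form factors of the Sutherland model [10], and the description of pair states by symmetric polynomials [11]. The main new step is Eq. (10): on suitable pair states the Gutzwiller projector acts through the Sutherland integrals of motion.

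Section II treats the spectrum and the wave functions, Sec. III the form factors, and Sec. IV the correlation functions. Section V is a summary. The longer proofs are in the appendices.

## II. Ground state and low-lying excitations

### A. Spectrum

Let $\omega=e^{i\Delta}$. We use the site operators $\tilde c_{l\sigma}=L^{-1/2}\sum_m\omega^{lm}c_{m\sigma}$, which differ from those of Ref. 2 by a gauge transformation and a reflection. The hopping matrix of $K$ is then $\tau(\omega^l,\omega^j)$, with $\tau(z,w)=w/(z-w)$.

A state $\phi$ is a polynomial in the positions $X$ of the up spins and $Y$ of the down spins, in which mode $m$ corresponds to $z^m$. Its *degree* is the total mode number.

Consider words of $L$ letters $\uparrow,\downarrow,\circ$ in slots $x=1,\dots,L$, where $\circ$ denotes a hole. An $\uparrow$ in slot $y$ followed by a $\downarrow$ is a *pair* at $y$. Every other electron is a *spinon*. Appendix A proves that the words label an orthonormal eigenbasis, with

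$$K_0=\sum_{\rm pairs}(2y-L)+\sum_{\rm spinons}\Big(x-\frac{L+1}{2}\Big),\qquad Q=\sum_{\rm pairs}y(L-y). \tag{3}$$

This is the effective tJ Hamiltonian of Refs. 1 and 2.

### B. Spin gap

Take $2M$ electrons and $h=L-2M$ holes. Symbols $O(\cdot)$ refer to $L\to\infty$ at fixed $t$ and $J$, with $n=2M/L$ tending to a value in $(0,1)$ for which $J>J_c$.

A word without spinons has its pairs at

$$y_j=\lambda_j+2(M-j)+1,\qquad h\ge\lambda_1\ge\dots\ge\lambda_M\ge0 . \tag{4}$$

By Eq. (3), a pair has energy

$$\epsilon_0+\frac{J\Delta^2}{4}(y-y_c)^2,\qquad \epsilon_0=-\frac{4t^2}{J}-\frac{\pi^2J}{4},\qquad y_c=\frac L2-\frac{4t}{J\Delta}. \tag{5}$$

The sum $\sum_j(y_j-y_c)^2$ is at least $M(M^2-1)/3$. A contiguous block of pairs attains this bound to within $M/4$, whereas a gap in the block adds at least $2(M-1)$. The lowest such word is therefore the rectangle $\kappa=(p^M)$, where $p$ is an integer closest to $y_c-M$. Up to $O(1)$, its pairs fill the slots between $\xi_1L$ and $\xi_2L$, where

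$$\xi_1=\frac{1-n}{2}\Big(1-\frac{J_c}{J}\Big),\qquad \xi_2=\xi_1+n . \tag{6}$$

A spinon has energy at least $-\pi t$. Apply the same bound to $M-s$ pairs and use $M^3-(M-s)^3\le3sM^2$. A word with $2s$ spinons then lies at least $s\Delta_s-O(1/L)$ above $\kappa$, where

$$\Delta_s=-\epsilon_0-\tfrac14J\pi^2n^2-2\pi t=\pi^2J\xi_1\xi_2>0 . \tag{7}$$

This is the spin gap of Ref. 2. Hence $\kappa$ is a ground state, and every state below the gap is of the form (4).

### C. Wave functions

Let $V$ denote the Vandermonde product and $p_q$ the power sum. Let $P_\lambda$ and $Z_\lambda$ be the monic Jack polynomials with parameters $\alpha=1/2$ and $\alpha=2$; the latter are the zonal polynomials.

For symmetric polynomials in $u_1,\dots,u_M$, let $(\chi,\chi')$ be $1/M!$ times the constant term (CT) of $\bar\chi\chi'$ on the unit torus. The functions

$$\chi_\lambda=\nu_\lambda^{-1/2}\,V(u)^2P_\lambda(u),\qquad \nu_\lambda=\prod_{a<b}\frac{y_a-y_b+1}{y_a-y_b-1}, \tag{8}$$

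are orthonormal [12]. They are the eigenfunctions of the Sutherland model at coupling 2.

Define pair operators and a restriction map by

$$B_r=\sum_{m+m'=r}c_{m'\downarrow}c_{m\uparrow},\qquad b(u)=\sum_ru^rB_r,\qquad (R\phi)(u)=\langle0|b(u_1)\cdots b(u_M)|\phi\rangle . \tag{9}$$

Up to a fixed sign, $R$ sets $X=Y=u$. The state $|\lambda\rangle=R^\dagger\chi_\lambda$ has degree $\sum_j(y_j-1)$. Appendix B shows that for all partitions (4),

$$R|\lambda\rangle=\Big(\prod_jy_j\Big)\chi_\lambda,\qquad \mathcal P|\lambda\rangle=\prod_j\Big(1-\frac{y_j}{L}\Big)|\lambda\rangle+\text{terms of higher degree}. \tag{10}$$

Put $\Psi_\lambda=\mathcal P|\lambda\rangle$. In an overlap of two such states, apply Eq. (10) to the one of larger degree. This gives

$$\langle\Psi_\mu|\Psi_\lambda\rangle=\delta_{\mu\lambda}N_\lambda,\qquad N_\lambda=\prod_j\frac{y_j(L-y_j)}{L}. \tag{11}$$

Appendix C shows that $\Psi_\lambda$ is the eigenstate of the word (4). In terms of the hole positions $\eta=(\eta_1,\dots,\eta_h)$ and the conjugate partition $\lambda'$, it is

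$$\boxed{\;\Psi_\lambda\;\propto\;V(X)\,V(Y)\,Z_{\lambda'}(\eta)\;} \tag{12}$$

The factor $V(X)V(Y)$ is the projected Fermi sea. The ground state carries the additional factor $Z_{(M^p)}(\eta)$, which becomes trivial as $p$ drops to zero at the transition.

We shall also use the reflection $m\to L-1-m$. It reverses $K$ and commutes with $\mathcal P$. It inverts the arguments in Eq. (12), which replaces $\lambda$ by its complement in the $M\times h$ box. Thus it sends every $y_j$ to $L-y_j$.

## III. Form factors

Equations (13) and (17) hold for any initial partition $\kappa$ of the form (4).

### A. Density

For $0<q<L$, the operator $\rho_q=\sum_l\omega^{lq}\tilde n_l$ multiplies the wave function by $p_q(X\cup Y)$ and reduces the exponents modulo $L$. It commutes with $\mathcal P$ and changes the degree by $q$ or $q-L$.

Let $d=|\lambda|-|\kappa|$. Momentum conservation requires $d\equiv q \pmod L$. By Eq. (10), the element $\langle\Psi_\lambda|\rho_q|\Psi_\kappa\rangle=\langle\Psi_\lambda|\rho_q|\kappa\rangle$ vanishes for $d>q$. For $d=q$ it equals

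$$\prod_j\Big(1-\frac{y^\lambda_j}{L}\Big)\langle\lambda|\rho_q|\kappa\rangle=2\prod_j\Big(1-\frac{y_j^\lambda}{L}\Big)y_j^\kappa\;(\chi_\lambda,p_q\chi_\kappa),$$

because $R$ turns $p_q(X\cup Y)$ into $2p_q(u)$. Taking adjoints covers $d\le q-L$. Only $d=q$ and $d=q-L$ contribute, with

$$\frac{|\langle\Psi_\lambda|\rho_q|\Psi_\kappa\rangle|^2}{N_\lambda N_\kappa}=4\,|(\chi_\lambda,p_d\chi_\kappa)|^2\Big(\frac{\Omega_\lambda}{\Omega_\kappa}\Big)^{{\rm sgn}\,d},\qquad \Omega_\lambda=\prod_j\frac{L-y_j}{y_j}. \tag{13}$$

For the ground state and $d=q$, we have $\lambda=\kappa+\mu$, where $\mu$ is a partition of $q$ with at most $M$ parts. The Jack expansion of $p_q$ [10] gives

$$w_\mu\equiv|(\chi_{\kappa+\mu},p_q\chi_\kappa)|^2=\frac{\nu_{\kappa+\mu}}{\nu_\kappa}\left[\frac{q\prod_{s\ne(1,1)}(a'_s-2l'_s)}{\prod_s(a_s+2l_s+1)}\right]^2 . \tag{14}$$

Here $a,l,a',l'$ are the arm, leg, co-arm, and co-leg lengths of the box $s$ of $\mu$. The weight vanishes unless $\mu_2\le2$, so the density creates at most one excited pair and two holons.

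Equations (5), (13), and (14) determine the dynamical charge structure factor below the spin gap at every momentum. The terms with $d=q-L$ follow by reflection.

### B. Singlet pairs

The interaction in Eq. (2) is $-(J/4)\sum_la_l^\dagger a_l$. On the states without double occupancy, the singlet field is

$$a_l=\Delta\,\tilde c_{l\downarrow}\tilde c_{l\uparrow}K=\Delta\sum_{j\ne l}\tau(\omega^l,\omega^j)\,(\tilde c_{l\downarrow}\tilde c_{j\uparrow}+\tilde c_{j\downarrow}\tilde c_{l\uparrow}). \tag{15}$$

On these states $b(\omega^l)=L\tilde c_{l\downarrow}\tilde c_{l\uparrow}$ vanishes, so $B_{r+L}=-B_r$. Together with $[B_r,K]=(r-L+1)B_r$, this gives

$$a_l=-\Delta\sum_{r=0}^{L-2}\omega^{lr}B_r . \tag{16}$$

Let $\lambda$ describe $M-1$ pairs. Then $\langle\Psi_\lambda|B_r|\Psi_\kappa\rangle=\langle\lambda|B_r\mathcal P|\kappa\rangle$. By Eq. (10), this vanishes unless $\deg|\lambda\rangle+r=\deg|\kappa\rangle+jL$ with an integer $j\ge0$. Reflection replaces $B_r$ by $-B_{L-2-r}$ and reverses the sign of $j$, so only $j=0$ remains.

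Let $\beta_r\chi$ be the coefficient of $u_M^r$ in $\chi$. Since $RB_r=\beta_rR$, we obtain

$$\frac{|\langle\Psi_\lambda|B_r|\Psi_\kappa\rangle|^2}{N_\lambda N_\kappa}=|(\chi_\lambda,\beta_r\chi_\kappa)|^2\,\frac{N_\kappa}{N_\lambda}. \tag{17}$$

For the ground state we must expand $\prod_{a<M}(u_M-u_a)^2$. By the dual Cauchy identity [12], only $\lambda=(p^{M-1})+(2^i1^{M-1-i-i'})$ with $i+i'<M$ occur. Their momentum index is $r=r_0+i'-i$, where $r_0=p+M-1$.

The expansion coefficient has modulus $Z_{(M-1-i',\,i)}(1,1)=1/\gamma_{M-1-i-i'}$, where $\gamma_m=4^{-m}\binom{2m}{m}$. Multiplying its square by the telescoping product $\nu_\lambda/\nu_\kappa$ gives the two-holon weight of the Sutherland model [10]:

$$|(\chi_\lambda,\beta_r\chi_\kappa)|^2=\gamma_i\gamma_{i'}\,\frac{2(M-i-i')-1}{4(M-i)\gamma_{M-i}\,(M-i')\gamma_{M-i'}} . \tag{18}$$

## IV. Ground-state correlation functions

Averages now refer to the normalized state $\Psi_\kappa$ with $\kappa=(p^M)$. We write $\ell(k)=-\ln(|k|+1/L)$.

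### A. Density correlations

Let $N(k)=\langle\rho_{-q}\rho_q\rangle/L$ with $k=\Delta q$. Uniformly for $0<k<2\pi$,

$$\boxed{\;N(k)=\frac n2A_c\big[\ell(k-\pi n)+\ell(k+\pi n-2\pi)\big]+O(1)\;} \tag{19}$$

where

$$A_c=\sqrt{\frac{\xi_1(1-\xi_2)}{\xi_2(1-\xi_1)}}=(1-n)\sqrt{\frac{J^2-J_c^2}{(1+n)^2J^2-(1-n)^2J_c^2}} . \tag{20}$$

To prove this, we treat final states with and without spinons separately.

*States with spinons.* By Eq. (7), their total weight is at most $\langle[\rho_{-q},[H,\rho_q]]\rangle/(\Delta_s-O(1/L))$. The double commutator with $T$ is a one-body operator of norm $O(L)$.

Commuting $a_l$ with $\rho_{\pm q}$ multiplies each term of Eq. (15) by a number of modulus at most 2. A fermion operator $\sum_jf_j\tilde c_j$ has norm $(\sum_j|f_j|^2)^{1/2}$, and $\Delta^2\sum_j|\tau|^2<\pi^2/3$. Hence each $a_l^\dagger a_l$ contributes $O(1)$ to the double commutator. States with spinons therefore contribute $O(1)$ to $N(k)$.

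*States without spinons.* The terms with $d=q$ contribute $(4/L)\sum_\mu w_\mu F_\mu$. Here $F_\mu=\Omega_{\kappa+\mu}/\Omega_\kappa\le1$, and we set $F_\mu=0$ if $\mu_1>h-p$.

Without the factor $F_\mu$, the sum is the form factor $\sigma(q)$ of the circular symplectic ensemble. It equals $M$ for $q\ge2M$, and $\frac q2+\frac q4\sum_{m=1}^q(M+\frac12-m)^{-1}$ for $q\le2M$ [13]. Thus

$$\sigma(q)=\tfrac14M\,\ell(k-\pi n)+O(L).$$

The Sutherland excitation energy and its f-sum rule read

$$\mathcal E_\mu=\sum_j\mu_j^2+2\sum_c\mu'_c(M-\mu'_c),\qquad \sum_\mu w_\mu\mathcal E_\mu=Mq^2 . \tag{21}$$

We claim that for $q\ge M/2$,

$$|F_\mu-F_{(1^M)}|\le C\big(\mathcal E_\mu/L^2+|q-M|/L\big). \tag{22}$$

If $\mu_1>(h-p)/2$ or $\mu'_1<M/2$, then $\mathcal E_\mu$ is at least of order $L^2$, and the claim is trivial. Otherwise all $y_j/L$ stay away from 0 and 1. The left side is then at most a constant times

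$$\frac1L\sum_j|\mu_j-1|=\frac{q-M+2(M-\mu_1')}{L},$$

and $M-\mu'_1\le\mathcal E_\mu/M$. This proves Eq. (22).

Sum Eq. (22) with the weights $w_\mu$. Equation (21) and $\sigma(q)|q-M|=O(L^2)$ give $\sum_\mu w_\mu F_\mu=F_{(1^M)}\sigma(q)+O(L)$. For $q<M/2$ both sides are $O(L)$.

Finally, $\ln F_{(1^M)}$ is a Riemann sum with step 2, which gives $F_{(1^M)}=A_c+O(1/L)$. The reflected terms give the second logarithm, with the same amplitude. This proves Eq. (19).

In real space, Eq. (19) corresponds to a connected correlation function $C^{\rm NN}(r)\simeq\frac n2A_c\cos(\pi nr)/r$. More precisely, convolution with the Fejér kernel gives, for $2\le r_{\max}\le L/2$,

$$\sum_{|r|<r_{\max}}\Big(1-\frac{|r|}{r_{\max}}\Big)C^{\rm NN}(r)\cos(\pi nr)=\frac n2A_c\ln r_{\max}+O(1).$$

In particular, $N(2\pi n)$ is bounded, except at $n=2/3$, where $2\pi n$ coincides with $2\pi-\pi n$. The soft mode responsible for the divergence is $\mu=(1^M)$, which shifts the entire pair sea by one slot. GGR considered only the harmonic with twice this momentum.

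### B. Pair correlations

By Eq. (16), the structure factor of the field $a_l$ is $\Pi(r)=(4\pi^2/L)\langle B_r^\dagger B_r\rangle$. It is bounded below by the part $\Pi_0$ carried by states without spinons. We find

$$\Pi(r)\ge\Pi_0(r)=2\pi^2A_p\,\ell\big(\Delta(r-r_0)\big)+O(1),\qquad A_p=\sqrt{\xi_1\xi_2(1-\xi_1)(1-\xi_2)} . \tag{23}$$

To see this, put $g(y)=y(L-y)/L$ and $\varepsilon=(i+i'+1)/M$. For the final states of Eq. (18),

$$\frac{N_\kappa}{N_\lambda}=g(y^\kappa_{M-i'})\prod_{a=i+1}^{M-1-i'}\frac{g(y^\kappa_a)}{g(y^\kappa_a-1)}=LA_p\,[1+O(\varepsilon)] .$$

Since $\gamma_m=[\pi(m+1)]^{-1/2}[1+O(1/(m+1))]$, the fraction in Eq. (18) is bounded and equals $(\pi/2)[1+O(\varepsilon)]$. At fixed $i'-i$ with $|i'-i|<M$,

$$\sum\gamma_i\gamma_{i'}=\frac1\pi\ln\frac{M}{1+|i'-i|}+O(1),\qquad \sum\varepsilon\,\gamma_i\gamma_{i'}=O(1).$$

For $|r-r_0|\ge M$, $\Pi_0$ vanishes. This proves Eq. (23).

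The divergence lies at the total pair momentum $\Delta(r_0-L+1)\to-\pi-4t/J$. Density and pair singularities thus have the same logarithmic form, as in a Luther–Emery liquid [14] with $K_\rho=1$. The pairs, however, carry a momentum that varies with $J$. Both $A_c$ and $A_p$ vanish as $(J-J_c)^{1/2}$ at the transition.

### C. Green's function and spin correlations

Let $n_m=\langle c^\dagger_{m\sigma}c_{m\sigma}\rangle$. Appendix D, together with reflection, gives

$$n_0=1-\frac n2-\prod_j\Big(1-\frac1{y_j}\Big),\qquad n_{L-1}=1-\frac n2-\prod_j\Big(1-\frac1{L-y_j}\Big). \tag{24}$$

The momentum distribution therefore has a step at the zone boundary:

$$n_0-n_{L-1}\to\zeta=\sqrt{\frac{1-\xi_2}{1-\xi_1}}-\sqrt{\frac{\xi_1}{\xi_2}} .$$

The step is positive because $\xi_1+\xi_2=1-4t/(\pi J)<1$.

Let $G(r)=\langle\tilde c^\dagger_{l+r,\sigma}\tilde c_{l\sigma}\rangle$. From $n_m=\sum_rG(r)\omega^{mr}$ we get

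$$\sum_{|r|\le L/2}|r|\,|G(r)|\ge\frac{\zeta+o(1)}{2\pi}\,L . \tag{25}$$

Now let $S_\pm=\sum_l\omega^{\pm l}S^z_l$ and $s^2=\langle S_-S_+\rangle$. In momentum space,

$$[K,S_+]=S_+-\frac L2\big(c^\dagger_{0\uparrow}c_{L-1,\uparrow}-c^\dagger_{0\downarrow}c_{L-1,\downarrow}\big).$$

It follows that

$$\tfrac12L(n_0-n_{L-1})=\langle[S_-,[K,S_+]]\rangle\le2s(s+L),$$

so $s\ge\zeta/4-o(1)$. The correlation function $C^{\rm SS}(r)=\langle S^z_{l+r}S^z_l\rangle$ sums to zero, which gives $s^2/L=\sum_rC^{\rm SS}(r)(\cos\Delta r-1)$. Therefore

$$\sum_{|r|\le L/2}r^2\,|C^{\rm SS}(r)|\ge\frac{\zeta^2+o(1)}{32\pi^2}\,L . \tag{26}$$

For any $\delta>0$, Eqs. (25) and (26) exclude bounds $G=O(r^{-1-\delta})$ and $C^{\rm SS}=O(r^{-2-\delta})$ that are uniform in $L$. In particular, they exclude exponential decay.

## V. Summary and conclusion

We have determined all eigenstates of the $1/r$-tJ chain below its spin gap. They form a Sutherland gas of pairs at coupling 2. Their form factors differ from those of the continuum gas by the explicit products in Eqs. (13) and (17). The phase has logarithmically divergent density and pair structure factors. Long-range hopping also leaves slowly decaying tails in the spin and one-particle correlations, which a low-energy field theory does not capture.

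Some questions remain open. We have not calculated the spectral weights above the gap. For the density they affect only the bounded term in Eq. (19). For pairs we have not bounded them from above, so Eq. (23) is a lower bound on the full structure factor. Our real-space statements concern weighted sums and not pointwise asymptotics.

## Appendix A: Diagonalization of $K_0$ and $Q$

### 1. Dunkl operators

Let $\mathcal R$ be the space of functions of $(z_1,\dots,z_L)$, where the arguments run over the $L!$ orderings of the $L$th roots of unity. Let $s_{ij}$ exchange two arguments, and put $s_i=s_{i,i+1}$ and $\tau_{ij}=\tau(z_i,z_j)$. Define

$$f_i=-\sum_{j\ne i}\tau_{ji}s_{ij},\qquad d_i=f_i-\sum_{j<i}s_{ij}.$$

The $d_i$ are Hermitian and commute. They obey $s_id_i-d_{i+1}s_i=1$, and $s_i$ commutes with the other $d_j$ [9].

Let $\varpi$ be the cyclic permutation with $\varpi z_i\varpi^{-1}=z_{i+1}$, and put $\Phi=z_1\varpi$. From $\tau_{ji}z_j/z_i=1+\tau_{ji}$ one finds $\Phi d_i\Phi^{-1}=d_{i+1}$, with indices taken modulo $L$.

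Write $|x\rangle$ for a normalized joint eigenvector with $d_i=x_i-(L+1)/2$. The constant function has $x=(L,\dots,1)$. The operator $\Phi$ moves the last entry of $x$ to the front. Up to a phase in the second term,

$$s_i|x\rangle=\delta^{-1}|x\rangle+(1-\delta^{-2})^{1/2}|s_ix\rangle,\qquad \delta=x_i-x_{i+1}. \tag{A1}$$

Call $y\in\{1,\dots,L-1\}$ a *cut* of $x$ if the entry $y$ stands to the left of the entry $y+1$. Orderings with the same cuts are linear extensions of one partial order. They are therefore connected by the exchanges (A1) with $|\delta|>1$.

Acting on an ordering with last entry $x_L$, the operator $\Phi$ moves a cut from $x_L-1$ to $x_L$. It creates a cut at 1 if $x_L=1$, and removes the cut at $L-1$ if $x_L=L$. Each such move is available whenever the initial position holds a cut and the final one does not.

Starting from the constant function, we thus reach every set of cuts and every ordering. The $L!$ vectors $|x\rangle$ form a basis of $\mathcal R$, and permutations preserve the cuts.

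Next consider $\mathcal H=\sum_{i\ne j}|\tau_{ij}|^2(1+s_{ij})$. Since $|\tau_{1j}|^2(z_j/z_1-1)=\tau_{1j}$, it obeys $\Phi^{-1}\mathcal H\Phi=\mathcal H+2d_L$. The diagonal operator $\sum_{y\ \rm uncut}y(L-y)$ obeys the same relation, and both commute with permutations.

Their difference commutes with all $s_{ij}$ and all $z_i$, so it is a scalar. It vanishes on the constant function, because $\sum_{j\neq i}|\tau_{ij}|^2=(L^2-1)/12$. Hence

$$\mathcal H=\sum_{y\ \rm uncut}y(L-y). \tag{A2}$$

### 2. Words

Give the first $h$ labels to the holes, the next ones to the down spins, and the rest to the up spins. Physical states are the functions in $\mathcal R$ that are symmetric in the first group and antisymmetric in each of the other two. An ordering $x$ defines a word: slot $x_i$ receives the letter of label $i$.

The span of the $|x\rangle$ with a given word is invariant under permutations within the groups. Let $\psi$ be a physical vector in this span. By Eq. (A1), the condition $s_i\psi=\pm\psi$ makes the coefficient of $|x\rangle$ vanish if $\delta=\mp1$. For $|\delta|>1$, it fixes the nonzero ratio of the coefficients of $|x\rangle$ and $|s_ix\rangle$.

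Any two consecutive values in a group can be made adjacent by such exchanges. Thus $\psi$ has a single set of cuts and is unique up to a factor. When normalized, it satisfies

$$|\langle x|\psi\rangle|^2=\prod_{\rm groups}\frac1{m!}\prod_{i<j}\Big(1\pm\frac1{x_i-x_j}\Big). \tag{A3}$$

Here $m$ is the size of the group, and the upper sign applies to holes. The normalization uses the standard identity that each inner product over $i<j$ sums to $m!$ over all permutations.

There are as many words as physical states, so each word carries exactly one vector. A bond $y$ of the word is uncut precisely when it carries a pair or when slot $y+1$ holds a hole.

### 3. Eigenvalues

In this subsection $i,j$ label electrons and $a,b,c$ label holes. On physical states,

$$K_0=\sum_{i,a}\tau_{ia}s_{ia}=\binom h2-\sum_af_a=-\sum_ad_a ,$$

which is the first formula in Eq. (3). Following the two hops through the doubly occupied site gives

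$$Q=\sum_{i\ne j}|\tau_{ij}|^2(1+s_{ij})+\sum_{i\ne j}\sum_a\tau_{ij}\tau_{ja}(s_{ia}+s_{aj}s_{ai}).$$

We compare this with

$$f_a^2=\frac{L^2-1}{12}+\sum_{k\ne k'}\tau_{k'k}\tau_{ka}\,s_{ak}s_{ak'},$$

where $k,k'$ run over all labels other than $a$. The terms in which both are electrons reproduce the three-cycles in $Q$. The remaining terms simplify by symmetry in the holes and by the identities

$$\sum_{k\ne i,a}\tau_{ik}\tau_{ka}=\tau_{ia}+2|\tau_{ia}|^2,\qquad \tau_{ib}\tau_{ba}+\tau_{ia}\tau_{ab}+\tau_{bi}\tau_{ia}=-\tau_{ia},\qquad \sum_{6\ \rm orderings}\tau_{cb}\tau_{ba}=1 .$$

The first follows by squaring the one-particle matrix of $K$. The other two are identities of rational functions.

The coefficient of $s_{ia}$ in $Q-\sum_af_a^2$ is then $2|\tau_{ia}|^2+h\tau_{ia}$, and we obtain

$$Q=\mathcal H+\sum_af_a^2+hK_0-\frac{h(L^2-1)}4-\binom h3 .$$

Symmetry in the holes also gives $\sum_af_a^2=\sum_ad_a^2+(h-1)\sum_af_a-\sum_a(a-1)^2$. Therefore

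$$Q=\mathcal H-\sum_a(x_a-1)(L+1-x_a).$$

The last sum cancels those bonds in Eq. (A2) that precede a hole. Only the pairs remain, which proves Eq. (3).

## Appendix B: The Gutzwiller projector on pair states

### 1. Explicit form of $|\lambda\rangle$

We allow all modes $m\ge0$ in intermediate steps. Since $\chi_\lambda$ has degree at most $L-2$ in each variable, $|\lambda\rangle$ lies within the physical band. Wick's theorem and Cauchy's determinant give its wave function as a multiple of

$$V(X)V(Y)\;{\rm CT}_u\Big[P_\lambda(u)V(u)^2V(1/u)^2\prod_a\prod_{z\in X\cup Y}(1-z/u_a)^{-1}\Big]. \tag{B1}$$

By the Cauchy identity for Jack polynomials [12], the constant term is a nonzero multiple of $P_\lambda$ evaluated at the power sums $\frac12p_q(X\cup Y)$. A variable shared by $X$ and $Y$ thus enters $P_\lambda$ as an ordinary variable. This has two consequences:

(a) $R|\lambda\rangle$ is a nonzero multiple of $\chi_\lambda$.

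(b) $b(v_1)\cdots b(v_k)|\lambda\rangle$ has degree at most $2(M-1)+\lambda_1\le L-2$ in each $v_a$.

If $X\cup Y$ consists of distinct lattice sites, then

$$\prod_z(1-z/u)^{-1}=(1-u^{-L})^{-1}\prod_{b=1}^h(1-\eta_b/u).$$

The first factor can be dropped in Eq. (B1), since the rest of the integrand has degree below $L$ in each $u_a$. The dual Cauchy identity then gives Eq. (12).

### 2. Sutherland integrals

Define the Hermitian operators

$$\mathcal D_k=\frac1{k!}\sum_{r_1,\dots,r_k}B^\dagger_{r_1}\cdots B^\dagger_{r_k}B_{r_k}\cdots B_{r_1}.$$

We claim that $R\mathcal D_k=\mathcal S_kR$, where

$$\mathcal S_k=\sum_{|I|=k}\ \sum_{\text{partial matchings of }I}\ \prod_{\{a,b\}\ \rm matched}\frac{2u_au_b}{(u_a-u_b)^2}\prod_{a\ \rm unmatched}(u_a\partial_a+1). \tag{B2}$$

By Wick's theorem, $k!\,R\mathcal D_k\phi$ is a signed sum over $k$-element sets $I,I'\subset\{1,\dots,M\}$ of the integrals

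$$\oint\prod_{a=1}^k\frac{v_a\,dv_a}{2\pi i}\;\frac{V(v)^2\,V(u_I)V(u_{I'})\;\phi(v\cup u_{I^c};\,v\cup u_{I'^c})}{\prod_a\prod_{b\in I}(v_a-u_b)\prod_{b\in I'}(v_a-u_b)} .$$

The contours are large circles, and the sign is positive for $I=I'$ when $\phi$ is normalized as in $R\phi$.

Antisymmetry of $\phi$ cancels the poles at all $u_b$ with $b\notin I\cap I'$. It also supplies a further factor $V(v)^2$, so two variables $v_a$ cannot take residues at the same double pole. Hence only $I=I'$ contributes, in $k!$ equal ways.

Label the variables so that $v_a\to u_a$ for $a\in I$. The residue is the derivative $\prod_a\partial_{v_a}$, at $v=u_I$, of

$$\prod_av_a\;\prod_{a<b}\left[\frac{(v_a-v_b)(u_a-u_b)}{(v_a-u_b)(u_a-v_b)}\right]^2(R\phi)(v\cup u_{I^c}).$$

To first order in each variable, the squared bracket is $1+2(v_a-u_a)(v_b-u_b)/(u_a-u_b)^2$. This proves Eq. (B2).

The $\mathcal S_k$ are the known commuting integrals of the Sutherland model at coupling 2, and the $\chi_\lambda$ are their joint eigenfunctions [15]. The eigenvalues can be read off for $|u_1|\gg|u_2|\gg\cdots$, where the potentials vanish. They are the elementary symmetric functions $e_k(y_1,\dots,y_M)$.

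Every $R\phi$ is symmetric and divisible by $V(u)^2$, so it is a combination of the orthonormal $\chi_\mu$. Therefore

$$\langle\phi|\mathcal D_k|\lambda\rangle=(\mathcal S_kR\phi,\chi_\lambda)=e_k(y)\,\langle\phi|\lambda\rangle . \tag{B3}$$

Since $\mathcal D_M=R^\dagger R$, Eq. (B3) and property (a) give the first part of Eq. (10).

### 3. The lattice projector

Expand $\mathcal P=\prod_l[1-L^{-2}b(\omega^l)^\dagger b(\omega^l)]$. Because $b(u)^2=0$, the site sums can be left unrestricted, and

$$\mathcal P=\sum_k\frac{(-1/L)^k}{k!}\sum_{r'_a\equiv r_a\ ({\rm mod}\ L)}B^\dagger_{r'_1}\cdots B^\dagger_{r'_k}B_{r_k}\cdots B_{r_1}.$$

On $|\lambda\rangle$, property (b) restricts the sum to $r_a\le L-2$. Then $r'_a\ge r_a$ for every $a$. No term lowers the degree, and those that preserve it add up to $\sum_k(-1/L)^k\mathcal D_k$. Equation (B3) gives the second part of Eq. (10).

## Appendix C: Identification of the eigenstates

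Let $D$ count doubly occupied sites. By the $k=1$ case of Appendix B, $D|\lambda\rangle$ is $L^{-1}\sum_jy_j|\lambda\rangle$ plus a term whose degree is higher by $L$. Hence

$$[K,D]|\lambda\rangle=\Big(LD-\sum_jy_j\Big)|\lambda\rangle .$$

Apply $\mathcal P$, and use $\mathcal P[K,D]=\mathcal PK(1-\mathcal P)$ and $K|\lambda\rangle=(\sum_jy_j-ML)|\lambda\rangle$. This gives

$$K_0\Psi_\lambda=\Big(2\sum_jy_j-ML\Big)\Psi_\lambda . \tag{C1}$$

To an ordering or a word we assign the partition $\Lambda$, where $\Lambda_x$ is the number of cuts $y\ge x$. This is the usual descent partition [16]. Permutations preserve $\Lambda$. The operator $\Phi$ raises $\Lambda_{x_L}$ by one, unless $x_L=L$, in which case it lowers $|\Lambda|$.

Up to permutations, multiplication by $k$ distinct variables equals $\Phi^k$. It therefore raises $k$ distinct parts of $\Lambda$, or else increases $|\Lambda|$ by less than $k$. Factor a monomial with sorted exponents $e$ into such products. It then contains only vectors with $|\Lambda|<|e|$, or with $|\Lambda|=|e|$ and $\Lambda\le e$ in the dominance order.

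For a word with $2M$ electrons, the rule for cuts gives $|\Lambda|=\sum_{\rm pairs}(y-1)+\sum_{\rm spinons}(x-1)$. Combined with Eq. (3), this yields

$$2|\Lambda|-K_0=M(L-2)+\sum_{\rm spinons}\Big(x-\frac12\Big). \tag{C2}$$

The polynomial (12) has degree $\sum_j(y_j-1)$. By Eq. (C1), the left side of Eq. (C2) is at most $M(L-2)$ for every word in $\Psi_\lambda$. These words therefore have no spinons, and their $|\Lambda|$ equals this degree.

For the word $\mu$ without spinons, the parts of $\Lambda$ are those of $\mu'$ together with two copies of $(M-1,\dots,0)$. The monomials of $Z_{\lambda'}$ are dominated by $\lambda'$. Thus $\Psi_\lambda$ contains only words with $\mu'\le\lambda'$.

By Eq. (11), the $\Psi_\lambda$ are nonzero and mutually orthogonal. Induction along the dominance order now shows that each $\Psi_\lambda$ is a multiple of the vector of its own word.

## Appendix D: Occupation at the band edge

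The operator $E=\sqrt L\,\mathcal Pc^\dagger_{0\downarrow}$ turns a hole into a down spin. It obeys $E^\dagger E+EE^\dagger=h+M$ in the ground-state sector. For the normalized ground state $\psi$, it follows that

$$n_0=1-\frac n2-\frac{\|E\psi\|^2}{L}.$$

On $\mathcal R$, the operator $E$ is $\sqrt{h(M+1)}$ times the antisymmetrizer of the labels $h,\dots,h+M$. It therefore preserves the cuts and changes one letter $\circ$ into $\downarrow$.

A hole in a slot $x>1$ has an uncut bond on its left. After the change, this would require an $\uparrow$ in slot $x-1$, but every $\uparrow$ of the ground state is followed by a $\downarrow$. Only the hole in slot 1 can change, so $E\psi$ is a multiple of a single word vector $\psi'$.

The vectors $\psi$ and $\psi'$ share only orderings with $x_h=1$. On these they are proportional, by the uniqueness shown in Appendix A. By Eq. (A3), these orderings carry the fractions

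$$\frac1h\prod_{\circ,\ x>1}\frac{x}{x-1}\qquad\text{and}\qquad\frac1{M+1}\prod_{\downarrow}\frac{x}{x-1}$$

of $\|\psi\|^2$ and $\|\psi'\|^2$, where the products run over the slots of the ground-state word.

The product of $x/(x-1)$ over all slots $x>1$ is $L$, and the omitted slots are the $y_j$. Hence $\|E\psi\|^2=L\prod_j(1-1/y_j)$, which proves Eq. (24).
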